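# Rate-Distortion-Perception Tradeoff for Arbitrary Sources with Limited Common Randomness: Sharp Penalties and Dimension-Free Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract**—Common randomness (CR) improves lossy compression under a realism constraint, but the size of the improvement has been computed only for special sources. We determine its largest possible value over all square-integrable sources in $\mathbb R^L$, for squared-error distortion and a block-level squared Wasserstein-2 perception constraint. First, limiting CR to $C$ bits per source vector costs at most $\frac L2\log(1+2^{-2C/L})$ bits of communication rate, at every distortion and perception level. Second, at a fixed rate it multiplies the distortion by at most $1+2^{-2C/L}$. Both bounds are best possible for every $L$, every $C$ and every perception threshold. Finally, at communication rate $R$ the distortion factor is at most $1+\sqrt{R/C}$ in any dimension, and this order of decay is optimal. A one-shot version shortens the seed of any bounded code to a multiple of its message length while keeping its output law exactly.

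## I. Introduction

A compressor that must produce realistic outputs can benefit from randomness shared by its two terminals. Rate-distortion-perception (RDP) theory [1] expresses realism as a constraint on the law of the reconstruction. When this constraint applies to whole blocks, the optimal performance depends on the rate of the shared seed [2], [3], [4]. For a Gaussian source under perfect realism, no finite seed rate does as well as an unlimited one [3].

### A. Motivation and Challenges

How much is lost when the seed is short? Wang et al. [5] answer this for vector Gaussian sources by solving the associated allocation problem. Sources of practical interest are not Gaussian, however, and large gains from CR have not been reported for them [6]. One would like a guarantee that needs no model of the source.

The single-letter formula of [4] covers every source, but it can rarely be evaluated, even with unlimited CR. A guarantee must therefore compare two unknown curves. Bounding the limited-CR curve by a Gaussian one is not enough, since both unknown curves may lie far below it. A second difficulty is that generative codecs often send much less than one bit per dimension. A bound that charges CR per dimension says little in that regime.

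### B. Related Work

Saldi et al. [2] and Wagner [3] characterized the tradeoff between rate and CR for a prescribed output law. Qu et al. [4] extended it to Wasserstein-2 perception, using the optimal decoder of Freirich et al. [7]. Explicit solutions are available for Gaussian sources [3], [4], [5] and for spherical sources [8].

For general sources, the absence of CR costs at most a factor of two in distortion [1], [9]. To our knowledge, no earlier bound valid for every source shows how this penalty decays with $C$. The closest work is by Zou et al. [10], who proved that the Gaussian source has the largest optimal distortion for a given covariance, at every CR budget. Their theorem compares a source with a Gaussian source. Ours compare a source with itself under unlimited CR, in the spirit of Zamir's bound on the Wyner–Ziv rate loss [11].

We use several known ideas. The midpoint of a self-coupling is central in [10], and Lemma 2(c) follows from that paper. The midpoint identity in Appendix B is an instance of the conserved energy of Schrödinger bridges [12]. Lemma 2(d) is the positivity of the Sinkhorn divergence [13]. Lemma 3 uses Minty's change of variables [14], which was applied to entropic transport in [15]. Section IV uses Maurey's averaging argument [16], random selection of seeds [17], soft covering [18], and a maximal-coupling correction as in [3], [8].

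### C. Main Contributions

Let $D(R,C,P)$ be the least distortion at communication rate $R$, CR rate $C$ and perception threshold $P$. The following results hold for every square-integrable source in $\mathbb R^L$.

- *Sharp rate penalty.* An extra $\frac L2\log(1+2^{-2C/L})$ bits of rate always compensate for limiting CR to $C$ bits, and no smaller amount does (Theorem 1). One representation achieves this for all $P$ at once.
- *Sharp distortion penalty.* The supremum of $D(R,C,P)/D(R,\infty,P)$ over sources and rates is exactly $1+2^{-2C/L}$ (Theorem 2).
- *Dimension-free guarantees.* The same ratio is at most $1+\sqrt{R/C}$, and it can exceed $1+\frac14\sqrt{R/(R+C)}$ (Theorem 3). A one-shot counterpart holds for bounded sources under any perception measure (Theorem 4).

Section II states the problem. Section III proves the two sharp penalties, and Section IV the dimension-free guarantees. Section V concludes.

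*Notation:* $\log$ and $\ln$ have bases $2$ and $e$, and $(a)_+=\max\{a,0\}$. Mutual information $I$ is in bits. In proofs we use the normalized quantities
$$\iota(X;Y)=\tfrac{2\ln2}{L}I(X;Y),\qquad r=\tfrac{2\ln2}{L}R,\qquad c=\tfrac{2\ln2}{L}C,\qquad \eta=e^{-c}=2^{-2C/L}.$$

## II. Problem Formulation

The source is i.i.d. with law $p_X$ on $\mathbb R^L$ and $\mathbb E\|X\|^2<\infty$. A length-$n$ code has a uniform seed $K\in\mathcal K$ independent of $X^n$. A stochastic encoder maps $(X^n,K)$ to $J\in\mathcal J$, and a stochastic decoder maps $(J,K)$ to $\hat X^n$.

**Definition 1 (Optimal Distortion).** $D(R,C,P)$ is the infimum of $\frac1n\mathbb E\|X^n-\hat X^n\|^2$ over all $n$ and all codes with $\log|\mathcal J|\le nR$, $\log|\mathcal K|\le nC$ and $W_2^2(p_{X^n},p_{\hat X^n})\le nP$.

**Definition 2 (Scheme).** A *scheme* is a Markov chain $X-U-X'$ in which $X$ and $X'$ both have law $p_X$. With $A=\mathbb E[X|U]$, its errors are
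$$d=\mathbb E\|X-A\|^2,\qquad q=\mathbb E\|X-X'\|^2=d+\mathbb E\|X'-A\|^2 .$$
The set $\mathcal S\subset\mathbb R^4$ consists of all points that are coordinatewise at least $(\iota(X;U),\iota(X';U),d,q)$ for some scheme.

Define
$$\Psi_P(d,q)=d+\Big[\big(\sqrt{(q-d)_+}-\sqrt P\big)_+\Big]^2=\sup_{0\le\lambda<1}\Big\{(1-\lambda)d+\lambda q-\frac{\lambda P}{1-\lambda}\Big\}.\tag{1}$$
The second form follows by maximizing over $\lambda$, as in [5, App. A]. It shows that $\Psi_P$ is nondecreasing and 1-Lipschitz in each argument.

**Proposition 1 (Single-Letter Characterization [4, Thm. 1]).**
$$D(R,C,P)=\inf\{\Psi_P(d,q):\ \text{schemes with } I(X;U)\le R,\ I(X';U)\le R+C\}.\tag{2}$$
For $C=\infty$ the second constraint is dropped, and (2) is the function of Blau and Michaeli [4, Sec. III].

In [4] the auxiliary variable is $A$ itself. The two versions agree, because replacing $U$ by $A$ preserves $d$ and $\mathbb E\|X'-A\|^2$ and increases neither mutual information.

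For $p_X=\mathcal N(0,\sigma^2I_L)$, formula (2) reduces to an allocation problem [4, Thm. 3], which is convex [5, Lem. 1]. Equal allocation is therefore optimal, and
$$D(R,C,0)=2L\sigma^2\Big(1-\sqrt{(1-2^{-2R/L})(1-2^{-2(R+C)/L})}\Big).\tag{3}$$

**Lemma 1 (Reduction to Finite Support).**

(a) There are finitely supported laws whose optimal distortions converge to $D(R,C,P)$ for all $R,P\ge0$ and $C\in[0,\infty]$.

(b) If $p_X$ has finite support, then $\mathcal S$ is closed and convex, and the quadruple of every scheme is attained with a finite $U$.

*Proof:* See Appendix A.

By (a), it suffices to prove the upper bounds in Theorems 1–3 for finitely supported $p_X$. We assume this whenever $\mathcal S$ is used.

A *reference scheme* is a scheme in which $U$ is finite, $X'$ is a function of $U$, and $\iota(X;U)\le r$. Replacing $U$ by $(U,X')$ changes none of $\iota(X;U)$, $d$ and $q$. Hence $D(R,\infty,P)$ is the infimum of $\Psi_P(d,q)$ over reference schemes.

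## III. Sharp Penalties of Limited Common Randomness

Our task is to turn a reference scheme into one with small $\iota(X';U)$. The main tool is a coupling of a random vector with a copy of itself.

### A. Self-Couplings and Basic Constructions

For a finite-valued $Y$ in $\mathbb R^L$, $x\ge0$ and $T>0$, let
$$F_Y(x)=\min\{\mathbb E\|Y-\bar Y\|^2:\ p_{\bar Y}=p_Y,\ \iota(Y;\bar Y)\le x\},\qquad G_Y(T)=\min_{x\ge0}\Big\{\frac{F_Y(x)}T+x\Big\}.$$
Mutual information is convex in the coupling when the marginals are fixed. The minimum defining $F_Y$ is thus attained by a symmetric coupling.

**Lemma 2 (Properties of Self-Couplings).** For $x,y\ge0$ and $0<T'\le T$:

(a) $F_Y(x+y)\le e^{-y}F_Y(x)$.

(b) $G_Y(T')\le G_Y(T)+\ln(T/T')$.

(c) $F_Y(x)\le2\big(1-\sqrt{1-e^{-x}}\big)\,\mathbb E\|Y-\mathbb EY\|^2$.

(d) $G_{Y_1}(T)+G_{Y_2}(T)\le\frac2T\mathbb E\|Y_1-Y_2\|^2+2\iota(Y_1;Y_2)$ for any finite-valued pair $(Y_1,Y_2)$.

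*Proof:* See Appendix B.

The next lemma bounds the cost of producing the output from a perturbed copy of the representation. It does not require finite support.

**Lemma 3 (Redrawing the Output).** Let $X$ and $Y$ be square-integrable, with $Y$ a function of $V$, and let $A=\mathbb E[X|V]$. Let $(V,\bar V)$ be exchangeable with $X-V-\bar V$ Markov, and let a bar denote evaluation at $\bar V$. For $0<\gamma<1$ and $S_\gamma=(1-\gamma)A+\gamma Y$,
$$\mathbb E\|X-\bar Y\|^2\le\mathbb E\|X-Y\|^2+\frac{\mathbb E\|S_\gamma-\bar S_\gamma\|^2}{4\gamma(1-\gamma)}.\tag{4}$$

*Proof:* Since $Y$ and $\bar Y$ have the same law, the Markov property and exchangeability give
$$\mathbb E\|X-\bar Y\|^2-\mathbb E\|X-Y\|^2=2\,\mathbb E\langle A,Y-\bar Y\rangle=\mathbb E\langle A-\bar A,Y-\bar Y\rangle .$$
Apply $4\langle a,b\rangle\le\|a+b\|^2$ with $a=(1-\gamma)(A-\bar A)$ and $b=\gamma(Y-\bar Y)$. ∎

For a reference scheme, put $S=(A+X')/2$ and $\tau=(q-d)/q$, with $\tau=0$ if $q=0$. Data processing and the orthogonality of $X-A$ to functions of $U$ give
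$$F_X(r)\le q,\qquad \iota(X;S)\le r,\qquad \mathbb E\|X-S\|^2=\big(1-\tfrac34\tau\big)q.\tag{5}$$

**Lemma 4 (Three Constructions).** For any reference scheme and all $x,y\ge0$, the set $\mathcal S$ contains
$$(r,\ r,\ d,\ 2d),\tag{6}$$
$$(r,\ x,\ d,\ q+F_S(x)),\tag{7}$$
$$\big(x,\ x+y,\ F_X(x),\ (1+e^{-y})F_X(x)\big).\tag{8}$$

*Proof:* For (6), draw the output from the posterior $p_{X|U}$.

For (7), take a symmetric coupling $(S,\bar S)$ attaining $F_S(x)$. Extend it to a chain $X-U-S-\bar S-\bar U$ by drawing $\bar U$ from $p_{U|S}(\cdot|\bar S)$. Then $(U,\bar U)$ is exchangeable and $\iota(U;\bar U)\le x$. Lemma 3 with $\gamma=\frac12$ shows that the scheme $X-U-\bar X'$ achieves (7).

For (8), take a symmetric coupling $(X,Y)$ attaining $F_X(x)$, and use the reference scheme $U=X'=Y$ at rate $x$. Both its errors are at most $F_X(x)$. The operator $(\mathcal Hg)(Y)=\mathbb E[g(X)|Y]$ on $L^2(p_X;\mathbb R^L)$ is a self-adjoint contraction, and
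$$\mathbb E\|g(X)-g(Y)\|^2=2\langle g,(1-\mathcal H)g\rangle .$$
In this scheme $S=g(Y)$ with $g=\frac{1+\mathcal H}2\,\mathrm{id}$. By the spectral theorem,
$$\mathbb E\|g(X)-g(Y)\|^2=2\Big\langle \mathrm{id},(1-\mathcal H)\Big(\frac{1+\mathcal H}2\Big)^2\mathrm{id}\Big\rangle\le2\langle \mathrm{id},(1-\mathcal H)\,\mathrm{id}\rangle=F_X(x).$$
The pair $(g(X),g(Y))$ is a self-coupling of $S$ with information at most $x$, so $F_S(x)\le F_X(x)$. Lemma 2(a) gives $F_S(x+y)\le e^{-y}F_X(x)$, and (7) now yields (8). ∎

### B. Rate Penalty

**Theorem 1 (Sharp Rate Penalty).** Let $\Delta(C)=\frac L2\log(1+2^{-2C/L})$. For every square-integrable source and all $R,C,P\ge0$,
$$D\big(R+\Delta(C),\,C,\,P\big)\le D(R,\infty,P).\tag{9}$$
For every $L$, $C$ and $P$, if $\Delta(C)$ is replaced by a smaller nonnegative number, then (9) fails for some Gaussian source and some $R$.

The inequality follows from a statement about schemes in which $P$ does not appear.

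**Proposition 2 (Replacing Unlimited CR).** For any reference scheme and any $0<\delta_0\le\frac12$,
$$\Big(r+\ln\frac1{1-\delta_0},\ r+\ln\frac1{\delta_0},\ d,\ q\Big)\in\mathcal S.\tag{10}$$

*Proof:* See Appendix C.

The proof rests on a dichotomy. If the source is cheap to couple with itself, construction (8) suffices. Otherwise Lemma 2(d) forces $S$ to be cheap to couple with itself, and construction (7) suffices.

*Proof of Theorem 1:* Take $\delta_0=\eta/(1+\eta)$. The first two coordinates in (10) become $r+\ln(1+\eta)$ and $r+\ln(1+\eta)+c$. By (2), $D(R+\Delta(C),C,P)\le\Psi_P(d,q)$. Take the infimum over reference schemes. Sharpness is shown in Appendix D. ∎

**Remark 1.** Proposition 2 preserves both $d$ and $q$, so the new scheme is at least as good as the old one at every $P$ simultaneously. Any approximate universality guarantee [5], [19] obtained with unlimited CR therefore survives with CR rate $C$ and $\Delta(C)$ extra bits. For infinite support this holds up to an arbitrarily small loss, by Appendix A.

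### C. Distortion Penalty

Theorem 1 does not bound the distortion at a fixed rate, because a distortion-rate curve can be arbitrarily steep on a logarithmic scale. A separate argument gives the matching bound.

**Theorem 2 (Sharp Distortion Penalty).** For every square-integrable source and all $R,C,P\ge0$,
$$D(R,C,P)\le\big(1+2^{-2C/L}\big)\,D(R,\infty,P).\tag{11}$$
For every $L$, $C$ and $P$, no smaller factor is valid for all Gaussian sources and all $R$.

We first convert bounds on $q$ into bounds at every $P$.

**Lemma 5 (Transfer to All Perception Levels).** Let $\epsilon>0$. Suppose a reference scheme satisfies one of the following:

(a) $(r,r+c,d,(1+\epsilon)q)\in\mathcal S$;

(b) $(r,r+c,q,(1+\epsilon)q)\in\mathcal S$ and $\tau\le\epsilon/(1+\epsilon)^2$.

Then $D(R,C,P)\le(1+\epsilon)\Psi_P(d,q)$ for all $P$.

*Proof:* Put $b=\sqrt{q-d}$. If $(1+\epsilon)b^2\ge d$, then $2d-q=d-b^2\le\epsilon d$. Hence (6) and (1) give
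$$D(R,C,P)\le\Psi_P(d,q)+\epsilon d\le(1+\epsilon)\Psi_P(d,q).$$

Otherwise, let $d'=d$ in case (a) and $d'=q$ in case (b), and put $b'=\sqrt{(1+\epsilon)q-d'}$. In case (a), $b'^2=(1+\epsilon)b^2+\epsilon d$. In case (b), $b'^2=\epsilon q$. In both cases $b'\ge(1+\epsilon)b$. For $\sqrt P\le b$,
$$\Psi_P(d',(1+\epsilon)q)=(1+\epsilon)q-2b'\sqrt P+P\le(1+\epsilon)\big(q-2b\sqrt P+P\big)=(1+\epsilon)\Psi_P(d,q).$$
For $\sqrt P\ge b$, the leftmost expression is nonincreasing in $P$ and the rightmost is constant. ∎

*Proof of Theorem 2:* We verify the hypothesis of Lemma 5 with $\epsilon=\eta$ for every reference scheme.

If $\tau\le\eta/(1+\eta)^2$, then (8) with $x=r$ and $y=c$ gives condition (b). Assume now that $\tau>\eta/(1+\eta)^2$.

If $\eta\ge\frac59$, then $\tau>\frac{45}{196}>\frac29\ge\frac{1-\eta}2$. Thus $2d=2(1-\tau)q\le(1+\eta)q$, and (6) gives condition (a).

Let $\eta<\frac59$. For each value of $X$, couple the conditional law of $S$ with itself optimally at information $c$. The resulting self-coupling of $S$ has $\iota(S;\bar S)\le\iota(S;X)+\iota(S;\bar S|X)\le r+c$. By Lemma 2(c) and (5),
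$$F_S(r+c)\le2\big(1-\sqrt{1-\eta}\big)\,\mathbb E\|S-X\|^2=\frac{2-\frac32\tau}{1+\sqrt{1-\eta}}\;\eta q .$$
The fraction is at most one, because
$$\tfrac32\tau>\tfrac32\cdot\tfrac{81}{196}\,\eta>\tfrac35\,\eta\ge\frac{\eta}{1+\sqrt{1-\eta}}=1-\sqrt{1-\eta}.$$
So (7) gives condition (a). Sharpness is shown in Appendix D. ∎

**Remark 2.** Theorems 1 and 2 give the following worst cases over all sources.

| CR per dimension (bits) | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Rate penalty per dimension (bits) | 0.5 | 0.161 | 0.044 | 0.011 |
| Distortion penalty (dB) | 3.01 | 0.97 | 0.26 | 0.07 |

## IV. Dimension-Free Guarantees

When $C$ is much smaller than $L$, the factor in (11) is close to two. We now show that CR can instead be measured against the communication rate. The idea is to describe the representation by a few samples from its posterior.

**Lemma 6 (Posterior Averaging).** Let $X,Y,V$ be as in Lemma 3, and let $m\ge2$. Given $(X,V)$, draw $W=(X_1,\dots,X_m)$ i.i.d. from $p_{X|V}$. Then draw $\bar V$ from $p_{V|W}$. We have $I(V;W)\le mI(V;X)$ and
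$$\mathbb E\|X-\bar Y\|^2\le\Big(1+\frac1{2(\sqrt m-1)}\Big)\mathbb E\|X-Y\|^2.\tag{12}$$

*Proof:* The information bound holds because the $X_i$ are conditionally independent given $V$. Take $\gamma=m^{-1/2}$. Since $V$ and $\bar V$ are conditionally i.i.d. given $W$,
$$\tfrac12\mathbb E\|S_\gamma-\bar S_\gamma\|^2\le\mathbb E\Big\|S_\gamma-\frac1m\sum_{i}X_i\Big\|^2=\gamma^2\,\mathbb E\|Y-A\|^2+\frac1m\mathbb E\|X-A\|^2=\gamma^2\,\mathbb E\|X-Y\|^2 .$$
Substitute this into (4). ∎

### A. Block Coding

**Theorem 3 (Dimension-Free Penalty).** For every square-integrable source, all $R,C>0$ and all $P\ge0$,
$$D(R,C,P)\le\big(1+\sqrt{R/C}\,\big)\,D(R,\infty,P).\tag{13}$$
For every $L$, $P$ and $\kappa>0$, there are a Gaussian source and a rate $R$ with
$$D(R,\kappa R,P)>\Big(1+\frac1{4\sqrt{1+\kappa}}\Big)D(R,\infty,P).$$

*Proof:* Put $\kappa=C/R$. Apply Lemma 6 to a reference scheme, with $V=U$ and $Y=X'$. For every integer $m\ge4$ this gives
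$$\big(r,\ mr,\ d,\ (1+m^{-1/2})q\big)\in\mathcal S.\tag{14}$$
If $\kappa\ge3$, take $m=\lfloor1+\kappa\rfloor\ge\kappa$.

If $\kappa<3$, mix (14) for $m=4$ with (6), using weights $\kappa/3$ and $1-\kappa/3$. Since $d\le q$, this gives $(r,(1+\kappa)r,d,(2-\kappa/6)q)\in\mathcal S$. Moreover $1-\kappa/6\le\kappa^{-1/2}$, because $\sqrt\kappa\,(1-\kappa/6)\le\frac23\sqrt2<1$.

In both cases Lemma 5(a) applies with $\epsilon=\kappa^{-1/2}$, which proves (13). The lower bound is shown in Appendix D. ∎

Thus a CR rate of order $R/\epsilon^2$ brings every source within a factor $1+\epsilon$ of its unlimited-CR distortion. For small $\epsilon$, no smaller order does.

### B. One-Shot Coding

The same argument applies to a code for a single vector, such as one image. It preserves the output law, so the perception measure plays no role.

**Theorem 4 (One-Shot Seed Reduction).** Consider a length-one code with $M$ messages, an arbitrary seed independent of $X$, output $Y$ and distortion $D_0$. Suppose $\|x-y\|\le B$ for all $x$ and $y$ in the supports of $p_X$ and $p_Y$. For every integer $m\ge2$ and every $\xi\in(0,1)$, there is a code with $M$ messages and a uniform seed on $N=\lceil M^{m-1}\xi^{-m-1}\rceil$ values whose output has law exactly $p_Y$ and whose distortion is at most
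$$\Big(1+\frac1{2(\sqrt m-1)}\Big)D_0+2\xi B^2 .$$

*Proof:* See Appendix E.

The new seed has about $(m-1)\log M+(m+1)\log(1/\xi)$ bits, whatever the dimension.

## V. Conclusion

We have found the largest benefit that unlimited CR can offer over CR of rate $C$, in rate and in distortion, for all square-integrable sources and all perception thresholds. High-resolution Gaussian sources attain both limits asymptotically. In any dimension, a seed proportional to the message is nearly as good as an unlimited one.

Two questions remain. The best constant in Theorem 3 is not determined here. For $P>0$, we also do not know whether Theorems 1 and 2 hold when the reconstruction is additionally required to be i.i.d.

## Appendix A: Proof of Lemma 1

(a) Let $X_\xi$ be a finite-valued function of $X$ with $\mathbb E\|X-X_\xi\|^2\le\xi^2$. Given a scheme for either law, pass its two ends independently through $p_{X_\xi|X}$ or $p_{X|X_\xi}$, as appropriate. The result is a scheme for the other law.

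By data processing, neither mutual information increases. By the triangle inequality, $\sqrt d$ increases by at most $\xi$ and $\sqrt q$ by at most $2\xi$. The errors of all schemes are uniformly bounded for $\xi\le1$, and $\Psi_P$ is monotone and Lipschitz. Letting $\xi\to0$ in (2) proves the claim.

(b) A scheme induces a law for the pair $(p_{X|U},p_{X'|U})$ on a product of two simplices, with barycenter $(p_X,p_X)$. Every such law arises from a scheme. Each of the four coordinates is the mean of a continuous function of the pair. The quadruples therefore form a compact convex set, and Carathéodory's theorem gives a finite $U$ for each of them. Adding the nonnegative orthant preserves closedness and convexity. ∎

## Appendix B: Proof of Lemma 2

Let $v=\mathbb E\|Y-\mathbb EY\|^2$. Parts (a)–(c) are trivial if $v=0$, so assume $v>0$ for them.

The value $G_Y(T)$ is the minimum of $\mathbb E\|Y-\bar Y\|^2/T+\iota(Y;\bar Y)$ over self-couplings. The minimizer is unique by strict convexity, hence symmetric. By the Lagrange conditions [20, Prop. 4.3], it has the form
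$$\pi(y,\bar y)=f(y)f(\bar y)k(y,\bar y),\qquad k(y,\bar y)=\exp\Big(-\frac{L\|y-\bar y\|^2}{2T}\Big),\qquad f>0 .$$
Write $Q=Q(T)$ for $\mathbb E\|Y-\bar Y\|^2$ under $\pi$.

*1) Midpoint inequalities.* Let $Z=\frac12(Y+\bar Y)+E$, where $E\sim\mathcal N(0,\frac T{4L}I_L)$ is independent of $(Y,\bar Y)$. By the parallelogram identity, the joint density of $(Y,\bar Y,Z)$ is proportional to
$$f(y)e^{-L\|z-y\|^2/T}\,f(\bar y)e^{-L\|z-\bar y\|^2/T}.$$
So $Y$ and $\bar Y$ are conditionally i.i.d. given $Z$. Put $w=Z-\mathbb E[Y|Z]=\mathbb E[E|Z]$. Then
$$\mathbb E\|w\|^2=\mathbb E\langle Z-Y,Z-\bar Y\rangle=\frac{T-Q}4,\qquad \mathbb E\langle w,Z-\mathbb EZ\rangle=\frac T4,\qquad \mathbb E\|Z-\mathbb EZ\|^2=\frac{4v-Q+T}4 .$$
The first identity shows that $Q\le T$. The Cauchy–Schwarz inequality gives $T^2\le(T-Q)(4v-Q+T)$. Writing $Q=2v(1-\rho)$ and expanding, we obtain
$$Q\le T,\qquad \rho T\ge v(1-\rho^2).\tag{15}$$

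*2) Parts (a) and (c).* The function $F_Y$ is convex, continuous and nonincreasing. It starts at $F_Y(0)=2v$ and vanishes for large $x$. At any $x>0$ where it is positive and differentiable, $T=-F_Y'(x)$ is positive. An optimal coupling at $x$ then attains $G_Y(T)$, so $F_Y(x)=Q(T)$.

The first inequality in (15) reads $F_Y'\le-F_Y$, and integration gives (a).

Let $\rho(x)=1-F_Y(x)/(2v)\ge0$, so that $\rho'=T/(2v)$. The second inequality in (15) reads $(1-\rho^2)'\le-(1-\rho^2)$. Since $\rho(0)=0$, we get $\rho(x)\ge\sqrt{1-e^{-x}}$, which is (c).

*3) Part (b).* As a function of $\beta=1/T$, $G_Y$ is a minimum of affine functions. It is thus concave, with derivative $Q(1/\beta)\le1/\beta$ almost everywhere. Integrate from $1/T$ to $1/T'$.

*4) Part (d).* Let $f_i$ be the function $f$ associated with $Y_i$. Substituting the form of $\pi$ into the objective gives
$$G_{Y_i}(T)=\frac4L\,\mathbb E\ln\frac{f_i(Y_i)}{p_{Y_i}(Y_i)} .$$
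The kernel $k$ is positive definite, and $\sum f_i(y)f_i(\bar y)k(y,\bar y)=1$. The Cauchy–Schwarz inequality therefore gives $\sum f_1(y_1)f_2(y_2)k(y_1,y_2)\le1$. By Jensen's inequality,
$$0\le\frac4L\,\mathbb E\ln\frac{p_{Y_1Y_2}(Y_1,Y_2)}{f_1(Y_1)f_2(Y_2)k(Y_1,Y_2)}=2\iota(Y_1;Y_2)+\frac2T\mathbb E\|Y_1-Y_2\|^2-G_{Y_1}(T)-G_{Y_2}(T).$$
This is (d). ∎

## Appendix C: Proof of Proposition 2

The set $\mathcal S$ is closed, convex, upward closed and contained in $\mathbb R_+^4$. A point outside it is therefore strictly separated from it by a linear functional with positive weights. Rescaling the source multiplies the last two coordinates by a common factor. We may thus take the weights to be $(s,\delta,\theta,\lambda)$ with $s+\delta=\theta+\lambda=1$. Put
$$\Theta=\min_{(r_1,r_2,d',q')\in\mathcal S}\{sr_1+\delta r_2+\theta d'+\lambda q'\},\qquad \Lambda=\theta d+\lambda q=(1-\theta\tau)q .$$
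Let $h$ be the binary entropy in nats, and let $\delta_1=\min\{\delta,\frac12\}$. Since $\delta_0\le\frac12$, Gibbs' inequality gives
$$s\ln\frac1{1-\delta_0}+\delta\ln\frac1{\delta_0}\ \ge\ (1-\delta_1)\ln\frac1{1-\delta_0}+\delta_1\ln\frac1{\delta_0}\ \ge\ h(\delta_1).$$
To rule out separation of the point (10), it therefore suffices to prove
$$\Theta\le r+\Lambda+h(\delta_1).\tag{16}$$

*1) Direct cases.* Suppose $\tau\le\delta_1$. Use (8) with $x=r+\ln\frac1{1-\delta_1}$ and $e^{-y}=\frac{\delta_1}{1-\delta_1}$. By Lemma 2(a) and (5), $F_X(x)\le(1-\delta_1)q\le d$. Hence (10) holds with $\delta_1$ in place of $\delta_0$. The functional at that point equals the right side of (16).

Next, (6) gives $\Theta\le r+\Lambda+\lambda(1-2\tau)q$. This proves (16) if $\tau\ge\frac12$. It also proves (16) if $\lambda q\le\delta_1$, since $h(\delta_1)\ge\delta_1$. We may now assume
$$\delta=\delta_1<\tau<\tfrac12,\qquad \lambda q>\delta.\tag{17}$$

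*2) Self-coupling of the source.* Let $x$ attain $G_X(s)$, and use (8) with $e^{-y}=\delta/s$. Both errors are at most $F_X(x)/s$. By Lemma 2(b),
$$\Theta\le G_X(s)+\delta\ln\frac s\delta\le G_X(1)+\ln\frac1s+\delta\ln\frac s\delta=G_X(1)+h(\delta).$$
So (16) holds unless
$$G_X(1)>r+\Lambda,\tag{18}$$
which we assume from now on.

*3) Self-coupling of $S$.* Minimizing over $x$ in (7) gives
$$\Theta\le sr+\Lambda+\delta\,G_S(\delta/\lambda).$$
Let $T=\max\{q,1\}$, which exceeds $\delta/\lambda$ by (17). Then
$$\begin{aligned}G_S(\delta/\lambda)&\overset{(a)}\le G_S(T)+\ln\frac{T\lambda}\delta\\ &\overset{(b)}\le2r+\big(2-\tfrac32\tau\big)\frac qT-G_X(T)+\ln\frac{T\lambda}\delta\\ &\overset{(c)}\le r+\ln\frac1\delta+\Xi,\end{aligned}$$
where
$$\Xi=\big(2-\tfrac32\tau\big)\frac qT+2\ln T+\ln\lambda-\Lambda .$$
Step (a) is Lemma 2(b). Step (b) uses Lemma 2(d) and (5). Step (c) uses $G_X(T)\ge G_X(1)-\ln T$ and (18).

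Consequently $\Theta\le r+\Lambda+\delta\ln\frac1\delta+\delta\,\Xi$. This gives (16) provided $\Xi\le\omega(\delta)$, where
$$\omega(u)=\frac{1-u}u\ln\frac1{1-u}=1-\sum_{j\ge1}\frac{u^j}{j(j+1)} .$$
The function $\omega$ is decreasing, and $\omega(u)\ge1-u$. Since $\delta<\tau$, it remains to show that $\Xi\le\omega(\tau)$.

*4) The case $q\le1$.* Here $T=1$. Using $\ln\lambda\le-\theta$,
$$\Xi=\big(1-\tfrac32\tau+\theta\tau\big)q+\ln\lambda\le1-\tfrac32\tau+\theta\tau-\theta\le1-\tau\le\omega(\tau).$$

*5) The case $q>1$.* Here $T=q$. With $a=1+\ln q$, we have $\Xi=2a-\Lambda+\ln\lambda-\frac32\tau$.

Lemma 2(b) and (5) give $G_X(1)\le G_X(q)+\ln q\le r+a$. So (18) implies $\Lambda<a$. As $\tau<\frac12$, it follows that
$$\tau(2a-\Lambda)\le a-(1-\tau)\Lambda .$$
By the weighted arithmetic-geometric mean inequality, $\Lambda=(1-\tau+\lambda\tau)q\ge\lambda^\tau q$. Using $z\ge1+\ln z$, we get
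$$(1-\tau)\Lambda\ge a+\ln(1-\tau)+\tau\ln\lambda .$$
Combining the last two displays,
$$\tau\,\Xi\le\ln\frac1{1-\tau}-\frac32\tau^2\le(1-\tau)\ln\frac1{1-\tau}=\tau\,\omega(\tau).$$
The second inequality holds because $\ln\frac1{1-\tau}\le(2\ln2)\,\tau\le\frac32\tau$ on $[0,\frac12]$, by convexity. This proves (16). ∎

## Appendix D: Proof of Sharpness in Theorems 1–3

Let $p_X=\mathcal N(0,\sigma^2I_L)$, and first take $P=0$. With $u=2^{-2R/L}$, formula (3) gives, as $u\to0$,
$$D(R,C,0)\sim L\sigma^2(1+\eta)u,\qquad D(R,\infty,0)\sim L\sigma^2u .$$
Hence, for fixed $\Delta'\ge0$,
$$\lim_{R\to\infty}\frac{D(R+\Delta',C,0)}{D(R,\infty,0)}=2^{-2\Delta'/L}(1+\eta).$$
The limit exceeds one whenever $\Delta'<\Delta(C)$, and it equals $1+\eta$ at $\Delta'=0$. This proves sharpness in Theorems 1 and 2.

For Theorem 3, choose $R$ with $2^{-2(1+\kappa)R/L}=\frac34$, and put $\rho=\sqrt{1-2^{-2R/L}}$. By Bernoulli's inequality, $\rho^2=1-(\frac34)^{1/(1+\kappa)}\ge\frac1{4(1+\kappa)}$. Formula (3) gives
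$$\frac{D(R,\kappa R,0)}{D(R,\infty,0)}=\frac{1-\rho/2}{1-\rho}>1+\frac\rho2\ge1+\frac1{4\sqrt{1+\kappa}} .$$

Finally, fix $P>0$ and let $\sigma\to\infty$. By scaling, $D(R,C,P)/\sigma^2$ is the optimal distortion of the unit-variance source at threshold $P/\sigma^2$. It converges to the value at threshold zero, because $0\le\Psi_0-\Psi_P\le2\sqrt{Pq}$. Every strict inequality obtained at $P=0$ therefore persists for large $\sigma$. ∎

## Appendix E: Proof of Theorem 4

Apply Lemma 6 with $V=(J,K,Y)$, noting that $p_{X|V}=p_{X|JK}$. Fix a version of $p_{Y|W}$ concentrated on the support of $p_Y$. Let $D(k)=\mathbb E[\|X-\bar Y\|^2\mid K=k]$, so that $\mathbb ED(K)$ is bounded by (12). Let $\nu_k$ be the law of $W$ given $K=k$, and let $\nu=\mathbb E\nu_K$.

*1) The new code.* Draw $k_1,\dots,k_N$ independently from the law of $K$, and put $\hat\nu=\frac1N\sum_i\nu_{k_i}$. The new seed selects one of these values uniformly, and the encoder is unchanged.

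The decoder draws $W$ from the $m$-fold product of the posterior, so that $W\sim\hat\nu$. It passes $W$ through a maximal coupling of $\hat\nu$ and $\nu$ to obtain $W'\sim\nu$. It then outputs a sample of $p_{Y|W}(\cdot|W')$. The output has law exactly $p_Y$, and the distortion is at most
$$\frac1N\sum_iD(k_i)+B^2\,\mathrm{TV}(\hat\nu,\nu).\tag{19}$$

*2) The total variation term.* Let $e(j|x,k)$ be the encoder kernel, and let $p(j|k)=\Pr(J=j|K=k)$. The density of $\nu_k$ with respect to $p_X^{\otimes m}$ is
$$\sum_{j:\,p(j|k)>0}p(j|k)^{1-m}\prod_{i=1}^me(j|x_i,k).$$
Let $g_k$ be the sum of the terms with $p(j|k)\ge\xi/M$. The remaining terms have total integral at most $\xi$. Since $\sum_j\prod_ie(j|x_i,k)\le1$, we have $g_k\le H:=(M/\xi)^{m-1}$. Bounding the mean absolute deviation by the standard deviation gives
$$\mathbb E\int\Big|\frac1N\sum_ig_{k_i}-\mathbb Eg_K\Big|\,dp_X^{\otimes m}\le\int\sqrt{\frac{H\,\mathbb Eg_K}N}\,dp_X^{\otimes m}\le\sqrt{\frac HN}\le\xi .$$
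Hence $\mathbb E\,\mathrm{TV}(\hat\nu,\nu)\le\frac12(\xi+2\xi)\le2\xi$. The expectation of (19) satisfies the claimed bound, so some choice of $k_1,\dots,k_N$ does too. ∎
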